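\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\tl}{\widetilde{\ell}^{\,1}_\nu}
\newcommand{\B}{\mathcal{B}}
\newcommand{\su}{\bm{u}}
\newcommand{\sv}{\bm{v}}
\newcommand{\sy}{\bm{y}}
\newcommand{\se}{\bm{e}}
\newcommand{\bu}{\bar{\bm{u}}}
\newcommand{\bw}{\bar{\bm{w}}}
\newcommand{\bs}{\bar{\bm{\sigma}}}
\newcommand{\WW}{\bm{W}}
\newcommand{\1}{\bm{1}}
\newcommand{\0}{\bm{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the validation theorem\\ for nonlinear diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
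Computer-assisted existence proofs for equations of the form $\Delta\Phi(u)+R(u)=0$ can be based on a Newton--Kantorovich theorem due to Breden. A contraction argument gives a solution of $AF(u)=0$, where $A$ is an approximate inverse of the linearization, and it must then be shown that $A$ is injective. The known proof inverts a multiplication operator, under an additional hypothesis, and then uses the stability of the Fredholm index under compact perturbations. We replace this by one application of the rank--nullity theorem. The constants and the error bounds are unchanged, and the additional hypothesis is no longer needed. We treat the three forms of the theorem: for scalar equations, for cross-diffusion systems such as the SKT model, and for differential-algebraic systems.
\end{abstract}

\section{Introduction}

\subsection{Context}

Steady states of porous medium equations with reaction terms, and of cross-diffusion models such as the SKT system~\cite{ShiKawTer79}, solve problems of the form
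\begin{align}
\label{eq:PDE}
\left\{
\begin{aligned}
&\Delta \Phi(u) + R(u) = 0 \qquad & \text{on }\Omega, \\
&\partial_n u = 0 \qquad & \text{on } \partial \Omega.
\end{aligned}
\right.
\end{align}
Far from the constant solutions, most of what is known about them comes from numerical simulations. For semilinear equations, methods that turn a simulation into an existence proof go back to Nakao~\cite{Nak88} and Plum~\cite{Plu92}. Breden~\cite{Bre22} extended this approach to~\eqref{eq:PDE}, and his framework has since been used for chemotaxis~\cite{BrePay23} and for branches of steady states~\cite{BreHen26}; see also~\cite{BreSanWan26} for bifurcation points.

The main theoretical result of~\cite{Bre22} is a validation theorem, which is stated there three times (Theorems 2.5, 3.1 and 4.1), once for each class of problems. It says that a few inequalities, which a computer can check, guarantee a locally unique solution at an explicit distance from a numerical one. The purpose of this paper is to give it a simpler proof.

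\subsection{Injectivity of the approximate inverse}
\label{sec:earlier}

Write~\eqref{eq:PDE} as $F(u)=0$, and let $\bar u$ be an approximate solution. One chooses an approximate inverse $A$ of $DF(\bar u)$ and shows, as in the Newton--Kantorovich theorem~\cite{Ort68}, that $T(u)=u-AF(u)$ is a contraction near $\bar u$. This step is routine, but it only gives a solution of $AF(u)=0$. The estimate $\Vert I-ADF(\bar u)\Vert<1$ makes $A$ surjective, whereas we need it to be injective. The difference matters. If $F(u)=(1,u_0,u_1,\ldots)$ on a sequence space and $A$ deletes the first entry, then $T$ is constant and $F$ has no zero.

Abstract statements such as~\cite[Theorem 1.1]{BreHen26} therefore take the injectivity of $A$ as a hypothesis. The literature deals with it in three ways.
\begin{enumerate}
\item With linear diffusion, $A$ usually decouples into a square matrix and an explicit tail. Only the matrix has to be examined, and its invertibility follows from the contraction estimate, see e.g.~\cite{BerBreShe23}.
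\item Otherwise, one passes from surjectivity to injectivity by Fredholm theory, as in~\cite{Bir14} and~\cite[Theorem 6.2]{NakPluWat19}. This is the route of~\cite{Bre22}, where the tail of $A$ contains a multiplication operator $M(\bw)$ that couples low and high modes. An extra inequality makes $M(\bw)$ invertible. It follows that $M(\bw)\Delta^{-1}$ has index zero, and then that its compact perturbation $A$ has index zero. The later paper~\cite{BrePay23} refers to this proof.
\item One can instead solve $F(\bar u+A\psi)=0$ for $\psi$, as in~\cite{CadIonPal26}. This calls for bounds on $I-DF(\bar u)A$, and thus gives a different theorem.
\end{enumerate}

\subsection{A dimension count in place of the index}

Our observation is that $M(\bw)$ does not have to be inverted. It only has to be injective, and in the scalar case this just means that the trigonometric polynomial $\bar w$ is not zero. Indeed, $A$ then agrees with an injective map modulo the $N$-dimensional space $E$ of low modes. So $A^{-1}(E)$ has dimension at most $N$. Since $A$ maps it onto $E$, there is no room for a kernel.

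Let us specify what is borrowed and what is proved.
\begin{itemize}
\item The setting, the operator $A$ and the use of its surjectivity come from~\cite{Bre22}, and the contraction argument is classical. The dimension count is folklore linear algebra, being an elementary case of the behavior of the index under finite rank perturbations (see~\cite{Sar87} for an algebraic treatment of the index). To our knowledge, it had not been noticed that it suffices here and requires no assumption on $\bw$.
\item The proof uses Banach's fixed point theorem, a Neumann series and finite dimensional linear algebra. It uses no compactness, no Fredholm theory and no result of~\cite{Bre22}.
\item We obtain the three forms of the theorem with the same constants and radii, and with one hypothesis fewer.
\item The existence results of~\cite{Bre22} for specific parameter values are applications of this theorem, in which $Y$, $Z_1$ and $Z_2$ below are estimated and evaluated in interval arithmetic. We neither change nor repeat those computations.
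\end{itemize}

Section~\ref{sec:scalar} contains the complete proof for a scalar equation. Section~\ref{sec:systems} gives the one modification needed for systems, and Section~\ref{sec:NP} covers non-polynomial diffusion. An example in Appendix~\ref{sec:example} shows that the hypothesis we remove does not follow from the others.

\section{The scalar case}
\label{sec:scalar}

We start with~\eqref{eq:PDE} on $\Omega=(0,1)$, for $\Phi(u)=u^2$ and $R(u)=\alpha u-\beta u^2+g$. Other polynomials would not change the argument.

\subsection{Notations and sequence spaces}

Fix $\nu\geq 1$. Let $\ell^1_\nu$ be the Banach space of real sequences $\su=(u_n)_{n\geq 0}$ such that
\begin{align*}
\Vert\su\Vert_\nu := \vert u_0\vert + 2\sum_{n\geq 1}\vert u_n\vert \nu^n<\infty.
\end{align*}
Such a sequence determines, and is determined by, the continuous function
\begin{align*}
u(x)=u_0+2\sum_{n\geq 1}u_n\cos(n\pi x),\qquad x\in[0,1],
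\end{align*}
and $\Vert u\Vert_{C^0}\leq\Vert\su\Vert_\nu$. Bold letters stand for sequences and plain letters for the corresponding functions, so that $\1=(1,0,0,\ldots)$. We assume $\bm{g}\in\ell^1_\nu$. The product of functions corresponds to the convolution $(\su\ast\sv)_n=\sum_{k\in\Z}u_{\vert k\vert}v_{\vert n-k\vert}$, which makes $\ell^1_\nu$ a Banach algebra. We write $M(\su)\sv=\su\ast\sv$, and $\B(\su,r)$ for the closed ball of center $\su$ and radius $r$.

For $N\geq 1$, the projection $\Pi_N$ keeps the entries of index $n<N$ and sets the others to zero. Its range
\begin{align*}
E:=\Pi_N\ell^1_\nu
\end{align*}
has dimension $N$, and consists of the polynomials in $\cos(\pi x)$ of degree less than $N$.

We use three diagonal operators on sequences. For $n\geq 1$,
\begin{align*}
(\Delta\sy)_n=-(n\pi)^2y_n,\qquad (\Delta^{-1}\sy)_n=(J\sy)_n=-\frac{y_n}{(n\pi)^2},
\end{align*}
while $(\Delta\sy)_0=(\Delta^{-1}\sy)_0=0$ and $(J\sy)_0=y_0$. Thus $J\sy=\Delta^{-1}\sy+y_0\1$, and $J$ is a bijection of the space of all sequences. Let $\tl$ be the Banach space of those $\sy$ for which $J\sy\in\ell^1_\nu$, with the norm $\Vert J\sy\Vert_\nu$. Both $\Delta$ and the inclusion are bounded from $\ell^1_\nu$ to $\tl$, and $\Delta^{-1}$ is bounded from $\tl$ to $\ell^1_\nu$.

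\subsection{The fixed point problem and the validation theorem}

In Fourier coefficients, we are looking for a zero of the smooth map
\begin{align*}
F:\ell^1_\nu\to\tl,\qquad F(\su)=\Delta\Phi(\su)+R(\su).
\end{align*}
Let $\bu,\bw\in E$, and let $\bar A=\Pi_N\bar A\Pi_N$ be an $N\times N$ matrix. In practice $F(\bu)\approx 0$, $\bw\ast\Phi'(\bu)\approx\1$ and $\bar A\approx\Pi_N DF(\bu)^{-1}\Pi_N$, but for us these data are arbitrary. Following~\cite{Bre22}, we set
\begin{align}
\label{eq:A}
A=\bar A+M(\bw)\Delta^{-1}-\Pi_N M(\bw)\Delta^{-1}\Pi_N,\qquad T(\su)=\su-AF(\su).
\end{align}
The operator $A$ is bounded from $\tl$ to $\ell^1_\nu$. The only other property of $A$ that we need is that, for all $\sy\in\tl$,
\begin{align}
\label{eq:structure}
A\sy-\bw\ast J\sy \;=\; \bar A\sy-\Pi_N\left(\bw\ast\Delta^{-1}\Pi_N\sy\right)-y_0\bw \;\in\; E.
\end{align}

\begin{theorem}
\label{th:scalar}
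Let $Y$, $Z_1$ and $Z_2>0$ be such that, in the norm of $\ell^1_\nu$ and the induced operator norms,
\begin{align}
\label{eq:bounds}
\Vert AF(\bu)\Vert\leq Y,\qquad \Vert I-ADF(\bu)\Vert\leq Z_1,\qquad \sup_{\su}\Vert AD^2F(\su)\Vert\leq Z_2,
\end{align}
and suppose that
\begin{align}
\label{eq:cond}
Z_1<1,\qquad 2YZ_2<(1-Z_1)^2.
\end{align}
Then $A$ is injective. Moreover, whenever
\begin{align}
\label{eq:r}
\frac{1-Z_1-\sqrt{(1-Z_1)^2-2YZ_2}}{Z_2}\leq r<\frac{1-Z_1}{Z_2},
\end{align}
the map $T$ has exactly one fixed point in $\B(\bu,r)$, and this point is the only zero of $F$ in $\B(\bu,r)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the fixed point.} By~\eqref{eq:bounds} and the mean value inequality,
\begin{align*}
\Vert DT(\su)\Vert=\Vert I-ADF(\su)\Vert\leq Z_1+Z_2\Vert\su-\bu\Vert.
\end{align*}
So $T$ is Lipschitz on $\B(\bu,r)$ with constant $Z_1+Z_2r<1$. Integrating the same bound along the segment from $\bu$ to $\su\in\B(\bu,r)$ gives
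\begin{align*}
\Vert T(\su)-\bu\Vert\leq Y+Z_1r+\tfrac12 Z_2r^2\leq r,
\end{align*}
because~\eqref{eq:r} places $r$ between the two roots of $t\mapsto Y-(1-Z_1)t+\frac12Z_2t^2$. Hence $T$ has exactly one fixed point in the ball. The fixed points of $T$ are the zeros of $AF$, so it remains to prove that $A$ is injective. Note that $A$ is surjective, since $Z_1<1$ makes $ADF(\bu)$ invertible by a Neumann series.

\medskip
\emph{Step 2: the map $\sy\mapsto\bw\ast J\sy$ is injective.} If $\bw$ were zero, the range of $A$ would lie in $E$ by~\eqref{eq:structure}, contradicting surjectivity. So $\bar w$ is a nonzero polynomial in $\cos(\pi x)$, and has finitely many zeros in $[0,1]$. A continuous function $v$ with $\bar wv=0$ is therefore zero. Thus $M(\bw)$ is injective, and so is $M(\bw)J$.

\medskip
\emph{Step 3: the dimension count.} By~\eqref{eq:structure},
\begin{align*}
V:=\{\sy:\ A\sy\in E\}=\{\sy:\ \bw\ast J\sy\in E\}.
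\end{align*}
The second description and Step 2 give $\dim V\leq\dim E$. The first description and the surjectivity of $A$ give $A(V)=E$. By the rank--nullity theorem, $A$ is injective on $V$. Since $V$ contains the kernel of $A$, this kernel is trivial.
\end{proof}

\begin{remark}
\label{rem:hyp}
This is~\cite[Theorem 2.5]{Bre22} without its hypothesis
\begin{align}
\label{eq:hyp}
\Vert\1-\bw\ast\Phi'(\bu)\Vert_\nu<1.
\end{align}
The particular formula used for $Z_1$ in~\cite{Bre22} already enforces~\eqref{eq:hyp}. The benefit of removing it is thus that the theorem applies however $Z_1$ was obtained. Notice also that the bound on $AD^2F$ was only used on $\B(\bu,r)$.
\end{remark}

\begin{remark}
\label{rem:PDE}
If $\nu>1$, the zero $\su^*$ has geometrically decaying coefficients. Its cosine series $u^*$ is then a smooth solution of~\eqref{eq:PDE}, with $\Vert u^*-\bar u\Vert_{C^0}\leq r$.
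\end{remark}

\section{The SKT system and other cross-diffusion systems}
\label{sec:systems}

The steady states of the SKT system on $(0,1)$ solve~\eqref{eq:PDE} with $u=(u^{(1)},u^{(2)})$ and
\begin{align*}
\Phi(u)=\begin{pmatrix}
(d_1+d_{11}u^{(1)}+d_{12}u^{(2)})u^{(1)}\\
(d_2+d_{21}u^{(1)}+d_{22}u^{(2)})u^{(2)}
\end{pmatrix},\qquad
R(u)=\begin{pmatrix}
(r_1-a_1u^{(1)}-b_1u^{(2)})u^{(1)}\\
(r_2-b_2u^{(1)}-a_2u^{(2)})u^{(2)}
\end{pmatrix}.
\end{align*}
The multiplier is now a matrix, which can be singular everywhere without being zero. This affects Step 2 only.

\subsection{Notations}

Let $d\geq 1$. We equip $\XX=(\ell^1_\nu)^d$ with the sum of the norms of the components, and let $\Pi_N$, $\Delta$, $\Delta^{-1}$ and $J$ act on each component. From now on $E=\Pi_N\XX$, which has dimension $dN$. A $d\times d$ matrix $\WW$ with entries in $\ell^1_\nu$ acts on $\XX$ by $M(\WW)\sv=\WW\ast\sv$, the sequence of coefficients of the function $W(x)v(x)$.

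For the SKT system, $F=\Delta\Phi+R$ maps $\XX$ smoothly to $\tX=(\tl)^2$. The operator $A:\tX\to\XX$ of~\cite{Bre22} is given by~\eqref{eq:A}, with a $2N\times 2N$ matrix $\bar A$, and with $\bw$ replaced by a $2\times2$ matrix $\WW$ whose entries lie in $\Pi_N\ell^1_\nu$. The identity~\eqref{eq:structure} still holds, its last term being the product of $\WW$ with the vector $y_0\in\R^2$. Hence
\begin{align}
\label{eq:structure_sys}
A\sy-\WW\ast J\sy\in E\qquad\text{for all }\sy\in\tX.
\end{align}

\subsection{The validation theorem}

We state the result using only~\eqref{eq:structure_sys}, so that it also applies in the next section.

\begin{theorem}
\label{th:systems}
Let $\tX$ be a Banach space, $F:\XX\to\tX$ a $C^2$ map, $A:\tX\to\XX$ a bounded linear operator, and $\bu\in\XX$. Suppose that~\eqref{eq:structure_sys} holds for some injective linear map $J:\tX\to\XX$ and some $d\times d$ matrix $\WW$ with entries in $\ell^1_\nu$. If $Y$, $Z_1$ and $Z_2>0$ satisfy~\eqref{eq:bounds} in the norm of $\XX$, together with~\eqref{eq:cond}, then $A$ is injective. For every $r$ as in~\eqref{eq:r}, the map $T=I-AF$ has exactly one fixed point in $\B(\bu,r)$, and this point is the only zero of $F$ in $\B(\bu,r)$.
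\end{theorem}

\begin{proof}
Steps 1 and 3 above apply word for word, with $\WW$ in place of $\bw$. We only have to show that $M(\WW)$ is injective, knowing that $A$ is surjective. By~\eqref{eq:structure_sys}, surjectivity gives
\begin{align*}
\XX=E+\WW\ast\XX.
\end{align*}
Suppose that $W(x)$ is singular at distinct points $x_1,\ldots,x_m$ of $[0,1]$, and choose nonzero row vectors $q_j$ with $q_jW(x_j)=0$. The linear map
\begin{align*}
\XX\to\R^m,\qquad \sv\mapsto\left(q_1v(x_1),\ldots,q_mv(x_m)\right)
\end{align*}
is surjective, by Lagrange interpolation in the variable $\cos(\pi x)$, and it vanishes on $\WW\ast\XX$. It therefore maps $E$ onto $\R^m$, so $m\leq\dim E$. Thus $W(x)$ is invertible for all but finitely many $x$, and a continuous function $v$ with $Wv=0$ is zero.
\end{proof}

With the choices made above for the SKT system, this is~\cite[Theorem 3.1]{Bre22} without its hypothesis $\Vert I-M(\WW\ast D\Phi(\bu))\Vert<1$.

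\begin{remark}
The interpolation argument serves only to remove that hypothesis. If the hypothesis is kept, applying it to constant vectors shows that $W(x)D\Phi(\bar u(x))$ is at distance less than $1$ from the identity matrix. Then $W(x)$ is invertible for every $x$, and Step 2 is immediate.
\end{remark}

\begin{remark}
The same proof works for cosine series on a box in any space dimension. There too, cosine polynomials take arbitrary values on a finite set, and the complement of a finite set is dense.
\end{remark}

\section{Non-polynomial diffusion terms}
\label{sec:NP}

Finally, consider the scalar problem with $\Phi(u)=u/(\gamma+u)$, $\gamma\neq 0$, and $R$ as in Section~\ref{sec:scalar}. In~\cite{Bre22} it is rewritten as a differential-algebraic system for $u^{(1)}=u$ and $u^{(2)}=\Phi(u)$, which leads to the map
\begin{align*}
F(\su)=\begin{pmatrix}
\su^{(1)}-\gamma\su^{(2)}-\su^{(1)}\ast\su^{(2)}\\
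\Delta\su^{(2)}+R(\su^{(1)})
\end{pmatrix}
\end{align*}
from $\XX=(\ell^1_\nu)^2$ to $\tX=\ell^1_\nu\times\tl$. Given $\bu\in E$, two sequences $\bw,\bs\in\Pi_N\ell^1_\nu$ and a $2N\times 2N$ matrix $\bar A$, the approximate inverse defined by the block matrix of~\cite[Section 4.1]{Bre22} is
\begin{align*}
A=\bar A+\tilde A-\Pi_N\tilde A\Pi_N,\qquad
\tilde A=\begin{pmatrix}
M(\bw) & M(\bs)\Delta^{-1}\\
0 & \Delta^{-1}
\end{pmatrix}.
\end{align*}

\begin{theorem}
\label{th:NP}
For these $F$ and $A$, the assumptions~\eqref{eq:bounds} in the norm of $\XX$ and~\eqref{eq:cond}, with $Z_2>0$, imply all the conclusions of Theorem~\ref{th:systems}.
\end{theorem}

\begin{proof}
The map $F$ is smooth and $A:\tX\to\XX$ is bounded. Set
\begin{align*}
\WW=\begin{pmatrix}\bw&\bs\\ \0&\1\end{pmatrix},\qquad
J'\sy=\begin{pmatrix}\sy^{(1)}\\ J\sy^{(2)}\end{pmatrix}.
\end{align*}
Then $J':\tX\to\XX$ is injective, and
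\begin{align*}
A\sy-\WW\ast J'\sy=\bar A\sy-\Pi_N\tilde A\Pi_N\sy-y^{(2)}_0\begin{pmatrix}\bs\\ \1\end{pmatrix}\in E.
\end{align*}
So Theorem~\ref{th:systems} applies, with $J'$ in place of $J$.
\end{proof}

This is~\cite[Theorem 4.1]{Bre22} without its hypothesis $\Vert\1-\bw\ast(\1-\bu^{(2)})\Vert_\nu<1$. At a zero of $F$ we have $u^{(1)}=(\gamma+u^{(1)})u^{(2)}$. Since $\gamma\neq0$, this prevents $\gamma+u^{(1)}$ from vanishing. Hence $u^{(2)}=\Phi(u^{(1)})$, and Remark~\ref{rem:PDE} gives a solution of the original problem when $\nu>1$.

\appendix
\section*{Appendix}

\section{About the hypothesis that was removed}
\label{sec:example}

We check that~\eqref{eq:hyp} is not a consequence of~\eqref{eq:bounds} and~\eqref{eq:cond}. Nothing above depends on this example. In Section~\ref{sec:scalar}, take $R(u)=\frac12-u$, $\nu=4$, $N=2$, and
\begin{align*}
\bu=\tfrac12\,\1,\qquad \bw=\left(1,\tfrac18,0,\ldots\right),\qquad \bar A=-\operatorname{diag}\left(1,\frac{1}{1+\pi^2}\right).
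\end{align*}
Then $F(\bu)=0$, $\Phi'(\bu)=\1$ and $DF(\bu)=\Delta-I$. Let $\se_n$ be the $n$-th unit sequence, $\varepsilon_n=(n\pi)^{-2}$ and $B=I-ADF(\bu)$. We find
\begin{align*}
B\se_0=0,\qquad B\se_1=-\frac{1+\varepsilon_1}{8}\,\se_2,\qquad
B\se_n=-\varepsilon_n\se_n-\frac{1+\varepsilon_n}{8}\left(\se_{n-1}+\se_{n+1}\right)\quad (n\geq2).
\end{align*}
Therefore
\begin{align*}
\Vert B\Vert=\sup_{n\geq0}\frac{\Vert B\se_n\Vert_\nu}{\Vert\se_n\Vert_\nu}
=\max\left(\frac{1+\varepsilon_1}{2},\ \varepsilon_2+\frac{17}{32}(1+\varepsilon_2)\right)<\frac35.
\end{align*}
Theorem~\ref{th:scalar} applies with $Y=0$, $Z_1=3/5$ and any positive bound $Z_2$ for the constant bilinear map $AD^2F$. On the other hand, $\Vert\1-\bw\ast\Phi'(\bu)\Vert_\nu=2\cdot\frac18\cdot4=1$, so~\eqref{eq:hyp} fails.

\end{document}
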